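\documentclass[a4paper]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\IR}{\mathbb R}\newcommand{\IZ}{\mathbb Z}
\newcommand{\IN}{\mathbb N}\newcommand{\IC}{\mathbb C}
\newcommand{\IE}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

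\title[Optimal Berry--Esseen Rate for Quantum Spin Systems]{The Optimal Berry--Esseen Rate for Gapped Ground States\\ and Thermal States of Quantum Spin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We consider sums of $N$ local observables in quantum spin systems of arbitrary dimension, without assuming translation invariance. We show that in every gapped ground state with extensive variance their standardized distribution is Gaussian up to an error of order $N^{-1/2}$ in the Kolmogorov metric. The same holds in every thermal state whose correlations decay with a power larger than twice the dimension. The rate is optimal and removes, for these states, the logarithmic and polynomial losses in the known quantum Berry--Esseen theorem. Our results include interactions with sufficiently fast power-law decay and ground state charge fluctuations obeying an area law.
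\end{abstract}

\maketitle

\section{Introduction}

Extensive observables of a quantum spin system, such as the energy or the magnetization, have Gaussian fluctuations when correlations decay fast enough, see for example \cite{GV89,Mat03,HMH04}. Applications often require the error of this approximation at finite system size. It enters, for instance, proofs of the equivalence of ensembles \cite{BC15} and of equilibration \cite{FBC17}.

The best general estimate known to us is the Berry--Esseen theorem for quantum lattice systems, announced in \cite{BCG15} and recently presented in full by Cramer, Brand\~ao, Gu\c t\u a, Alhambra and Scandi \cite{CBGAS26}. It concerns a sum of $N$ finite-range terms on a $d$-dimensional lattice with variance of order $N$. If correlations decay exponentially, the error is $O(N^{-1/2}(\log N)^{2d})$. If they decay with a power $p>2d+1$, it is $O(N^{-a}\log N)$ with $a=\frac12\frac{p-2d}{p+2d-1}$. The rate $N^{-1/2}$ of independent variables is known for product states \cite[Thm.~1]{CBGAS26}. That argument needs analyticity of the cumulant generating function, which has also been established at high temperature \cite{NR04} and for thermal states of translation-invariant chains \cite{Ara69,Oga10}. For the classical Ising model above its critical temperature, see \cite{GP26}. To our knowledge, it has remained open whether the loss is necessary for the two principal classes of states to which the theorem is applied, gapped ground states and non-critical thermal states. An extension to long-range interactions is moreover expected in \cite{CBGAS26}, but not proved there.

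We show that there is no loss in either class. Let $A$ be a sum of $N$ local terms, with mean $\mu$ and variance $\sigma^2$ of order $N$, and let $\Phi$ be the standard normal distribution function. In place of
\[
 \sup_{y\in\IR}\big|\mathbb P[(A-\mu)/\sigma\le y]-\Phi(y)\big|\lesssim N^{-\frac12}(\log N)^{2d},
\]
we obtain
\[
 \sup_{y\in\IR}\big|\mathbb P[(A-\mu)/\sigma\le y]-\Phi(y)\big|\lesssim N^{-\frac12},
\]
and this order is attained whenever $A$ has integer spectrum. For ground states we only assume a gap. For thermal states the temperature is arbitrary and correlations may decay with any power $p>2d$. The observable need not commute with the Hamiltonian, and both may have power-law tails with a large exponent. In ground states, $N$ can further be replaced by the number of terms of the Hamiltonian which do not commute with $A$. This gives the optimal rate for the charge of a subregion, whose variance grows at most like the boundary and which is therefore outside the scope of \cite{CBGAS26}.

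\smallskip
Our starting point resembles a device from the Berry--Esseen theorem for quantum walks by Hinrichs and Mittenb\"uhler \cite{HM25}. To control the characteristic function of the unbounded position operator $X$ under a dynamics $W$, they pass to the compensated operator $W^{-n}e^{i\lambda X/n}W^ne^{-i\lambda X/n}$, which acts locally in momentum space and can be estimated in norm. A similar compensation works for an extensive observable. If $Z$ is local, then
\begin{equation}\label{eq:key}
 e^{-itA}\,[e^{itA},Z]=Z-e^{-itA}Ze^{itA}
\end{equation}
is almost local and of size $O(t)$, although $\|A\|$ is of order $N$. We apply this to operators $Z$, built from the dynamics, whose adjoints annihilate the state. Products with $e^{itA}$ then become commutators \emph{exactly}. Thus we never pay for separating two regions by a distance $\log N$, which is where the loss in \cite{CBGAS26} arises.

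For ground states, the annihilators come from a spectral filter as in \cite{HW05,HK06,BMNS12} and \cite[App.~D]{Kit06}. Two applications of \eqref{eq:key} give a differential equation of Stein--Tikhomirov type \cite{Ste72,Tik80} with a sufficiently small remainder. For thermal states, we use annihilators of the purified state, familiar from \cite{CFHL19,CKG23}, in an integration by parts modeled on the method of non-stationary phase. It replaces the conditioning argument which Dobrushin and Tirozzi \cite{DT77} use for classical Gibbs measures.

\subsubsection*{Structure of the Article}
Section~\ref{sec:model} contains the setting and our two results, Theorems~\ref{thm:gap} and~\ref{thm:kms}. The first is proved in Section~\ref{sec:gap}, together with a form of Esseen's inequality, and the second in Section~\ref{sec:kms}. The locality estimates used in both proofs are derived in Appendix~\ref{app:loc}.

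\section{Model and Results}\label{sec:model}

We first describe the systems and observables and then turn to the two classes of states.

\subsection{Quantum Spin Systems}
\subsubsection{General Setup}
Let $\Gamma$ be a finite or countable metric space whose closed balls satisfy $|B_r(x)|\le c_\Gamma(1+r)^d$ for some $d\in\IN$. Examples are subsets of $\IZ^d$ and discrete tori. Every site carries the Hilbert space $\IC^q$. We write $\cA$ for the quasi-local algebra, $\cA_S$ for the closed subalgebra of operators supported in $S\subseteq\Gamma$, and $\tr$ for the tracial \emph{state}. As in \cite{KS22}, we measure localization near $x\in\Gamma$ by the norms
\[
 \|X\|_{x,m}\coloneqq\|X\|+\sup_{r\ge0}\,(1+r)^m\inf_{Y\in\cA_{B_r(x)}}\|X-Y\|,\qquad m\in\IN_0.
\]

\subsubsection{Interactions and Dynamics}
Given $m_0\in\IN$ and $J>0$, a \emph{local sum} is a formal sum $K=\sum_x k_x$ over a subset of $\Gamma$ with
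\[
 k_x=k_x^*,\qquad \|k_x\|_{x,m_0}\le J.
\]
For every $m_0$ and suitable $J$, this includes bounded finite-range interactions, exponentially decaying ones, and pair interactions decaying with a power larger than $m_0+d$. We set $[K,X]\coloneqq\sum_x[k_x,X]$ and $\tau^K_s(X)\coloneqq e^{isK}Xe^{-isK}$. For infinite sums, the latter is the norm limit along finite subsums, see Appendix~\ref{app:loc}. From now on, the Hamiltonian and the observable are local sums
\[
 H=\sum_{x\in\Gamma}h_x,\qquad A=\sum_{x\in\Lambda}a_x,\qquad N\coloneqq|\Lambda|<\infty,
\]
and $\tau_s\coloneqq\tau_s^H$.

\subsubsection{Distribution Functions}
Let $\omega$ be a state on $\cA$ with GNS representation $(\cH,\pi,\Omega)$. We omit $\pi$ from the notation. We always assume $\sigma^2\coloneqq\omega(A^2)-\omega(A)^2>0$ and study the distribution function
\[
 F_A^\omega(y)\coloneqq\big\langle\Omega,\mathbf 1_{(-\infty,y]}\big((A-\omega(A))/\sigma\big)\Omega\big\rangle .
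\]

\subsection{Gapped Ground States}
We call $\omega$ a \emph{ground state with gap $\gamma>0$} if it is $\tau$-invariant and the generator $H_\omega$, defined by $e^{isH_\omega}X\Omega=\tau_s(X)\Omega$, satisfies $H_\omega\ge\gamma(1-|\Omega\rangle\langle\Omega|)$. For finite $\Gamma$, this means that $\omega$ is the unique ground state of $H$ and that the gap is at least $\gamma$. For infinite $\Gamma$, there may be further ground states.

\begin{thm}\label{thm:gap}
There is $m_0$, depending only on $d$, such that the following holds. Let $\omega$ be a ground state with gap $\gamma$ and set
\[
 n\coloneqq\min\big\{N,\ \#\{x\in\Gamma:[h_x,A]\ne0\}\big\}.
\]
Then, with $C$ depending only on $d,c_\Gamma,J$ and $\gamma$, we have $\sigma^2\le Cn$ and
\[
 \|F_A^\omega-\Phi\|_\infty\le C\,\frac n{\sigma^3}.
\]
In particular, $\sigma^2\ge c_0N$ implies $\|F_A^\omega-\Phi\|_\infty\le Cc_0^{-3/2}N^{-1/2}$.
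\end{thm}
\begin{proof}
We combine Lemma~\ref{lem:esseen} and Proposition~\ref{prop:ode} at the end of Section~\ref{sec:gap}.
\end{proof}

\begin{rem}\label{rem:opt}
If $A$ has integer spectrum, then $F_A^\omega$ is constant on an interval of length $1/\sigma$ which contains $0$. Hence, in any state, $\|F_A^\omega-\Phi\|_\infty\ge c\min\{1,\sigma^{-1}\}$ with a universal $c>0$. For such observables, the theorem thus gives the exact order $n^{-1/2}$ as soon as $\sigma^2\ge c_0n$.
\end{rem}

\begin{rem}
Let $H$ have finite range on $\IZ^d$, $d\ge2$, and let each $h_x$ conserve a charge which is a sum of integer-valued on-site terms. If $A$ is the charge in a cube of side length $\ell$, then $n\le C\ell^{d-1}$. Consequently, the central limit theorem holds whenever $\sigma^3/\ell^{d-1}\to\infty$. If the area law is saturated, i.e., $\sigma^2\ge c_0\ell^{d-1}$, then $\|F_A^\omega-\Phi\|_\infty\asymp \ell^{-(d-1)/2}$.
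\end{rem}

\subsection{Thermal States}
Now let $\omega$ be a KMS state for $\tau$ at inverse temperature $\beta\in(0,\infty)$. For finite $\Gamma$, this is the Gibbs state $\omega(X)=\tr(e^{-\beta H}X)/\tr(e^{-\beta H})$. We use the notion of decay of correlations from \cite{CBGAS26}: for all finite non-empty $S,S'\subseteq\Gamma$ and all $X\in\cA_S$, $Y\in\cA_{S'}$,
\begin{equation}\label{eq:cluster}
 |\omega(YX)-\omega(Y)\omega(X)|\le L\min\{|S|,|S'|\}\,\|X\|\|Y\|\,(1+\dist(S,S'))^{-p}.
\end{equation}
To exclude degenerate observables, it suffices to bound the variance at infinite temperature from below,
\begin{equation}\label{eq:nondeg}
 \sigma_0(A)^2\coloneqq\tr(A^2)-\tr(A)^2\ge c_0N,\qquad c_0>0.
\end{equation}

\begin{thm}\label{thm:kms}
For every $p>2d$ there is $m_0$, depending only on $d$ and $p$, such that the following holds. If $\omega$ is a KMS state satisfying \eqref{eq:cluster} and $A$ satisfies \eqref{eq:nondeg}, then
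\[
 \|F_A^\omega-\Phi\|_\infty\le CN^{-\frac12},
\]
where $C$ depends only on $d,c_\Gamma,q,J,\beta,p,L$ and $c_0$.
\end{thm}
\begin{proof}
See Section~\ref{sec:kms}.
\end{proof}

\begin{rem}\label{rem:var}
If $A$ has finite range, then \eqref{eq:nondeg} follows from \eqref{eq:cluster} and the assumption $\sigma^2\ge cN$ of \cite{CBGAS26}, see Remark~\ref{rem:varproof}. Thus Theorem~\ref{thm:kms} applies to all thermal states of local sums covered by \cite[Thm.~2]{CBGAS26}. Since $\sigma^2\le CN$, the rate is again optimal by Remark~\ref{rem:opt}.
\end{rem}

\begin{rem}
Both proofs use the Hamiltonian. We make no claim about states of which only the decay of correlations is known. We have also not optimized $m_0$, so slowly decaying interactions are not covered.
\end{rem}

\section{Berry--Esseen Bounds for Gapped Ground States}\label{sec:gap}

We begin with conventions for the rest of the article. Subtracting constants and doubling $J$, we assume $\omega(a_x)=0$ for all $x$. We write
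\[
 \omega_t(X)\coloneqq\langle\Omega,e^{itA}X\Omega\rangle,\qquad \phi(t)\coloneqq\omega_t(1),\qquad \psi(t)\coloneqq e^{-\sigma^2t^2/2},\qquad \alpha_t(X)\coloneqq e^{-itA}Xe^{itA}.
\]
Constants $C,c>0$ depend only on their indices and on the parameters listed in the theorem being proved. The notation $X=O_x(\eps)$ means that, for each $m$, we have $\|X\|_{x,m}\le C_m\eps$ once $m_0$ is large enough. The threshold for $m_0$ depends only on $m$, $d$ and the operations from the next lemma by which $X$ was built. Each theorem uses finitely many such bounds, and this determines $m_0$.

\begin{lem}\label{lem:loc}
Let $K$ be a local sum, $X=O_x(1)$ and $Y=O_y(1)$.
\begin{enumerate}
\item[(i)] We have $X^*=O_x(1)$, and $XY=O_x(1)$ if $x=y$. There are $X^{(r)}\in\cA_{B_r(x)}$, selfadjoint if $X$ is, such that $X-X^{(r)}=O_x((1+r)^{-j})$ for each fixed $j$.
\item[(ii)] We have $[K,X]=O_x(1)$ and, whenever the right hand side is finite,
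\begin{equation}\label{eq:comm}
 \|[X,Y]\|_{x,m}\le C_m(1+\dist(x,y))^{-d-1}\|X\|_{x,m+d+1}\|Y\|_{y,m+d+1}.
\end{equation}
For $m=0$, the right hand side also bounds $|\tr(XY)-\tr(X)\tr(Y)|$.
\item[(iii)] We have $\|\tau_s^K(X)\|_{x,m}\le C_m(1+|s|)^{2m+2d+2}$ and $\tau_s^K(X)-X=i\int_0^s\tau_u^K([K,X])\dd u$.
\end{enumerate}
\end{lem}
The proof is in Appendix~\ref{app:loc}. Note that $\sum_y(1+\dist(x,y))^{-d-1}\le C$. By (ii) and (iii), for $|t|\le1$,
\begin{equation}\label{eq:taylor}
 \tau_t^K(X)-X=O_x(|t|),\qquad \tau_t^K(X)-X-it[K,X]=O_x(t^2).
\end{equation}
Moreover, $\int f(s)\tau_s(X)\dd s=O_x(1)$ for any fixed $f$ such that all moments of $|f|$ are finite.

\subsection{A Differential Esseen Inequality}
The following combination of Esseen's inequality and Tikhomirov's method \cite{Tik80} holds in any state.

\begin{lem}\label{lem:esseen}
Let $0<T_1\le T$. Assume that $\phi'(t)=-(\sigma^2t+\eta(t))\phi(t)+\nu(t)$ on $[0,T_1]$, where $\eta,\nu$ are continuous and $|\eta(t)|\le\sigma^2t/2$. Then, with a universal constant $C$,
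\[
 \|F_A^\omega-\Phi\|_\infty\le C\left(\frac1{\sigma T}+\frac1{\sigma^2}\int_0^{T_1}\frac{|\nu(t)|+|\eta(t)|\psi(t)}{t^2}\dd t+\int_{T_1}^T\frac{|\phi(t)|+\psi(t)}{t}\dd t\right).
\]
\end{lem}
\begin{proof}
Esseen's inequality \cite[\S\,XVI.3]{Fel71} states that
\[
 \|F_A^\omega-\Phi\|_\infty\le\frac C{\sigma T}+C\int_0^T\frac{|\phi(t)-\psi(t)|}t\dd t .
\]
The difference $\phi-\psi$ vanishes at $0$ and solves $(\phi-\psi)'=-(\sigma^2t+\eta)(\phi-\psi)+\nu-\eta\psi$. For $t\le T_1$, variation of constants gives
\[
 |\phi(t)-\psi(t)|\le\int_0^te^{-\sigma^2(t^2-u^2)/4}\big(|\nu(u)|+|\eta(u)|\psi(u)\big)\dd u.
\]
We divide by $t$, exchange the integrals and use
\[
 \int_u^\infty e^{-\sigma^2(t^2-u^2)/4}\,\frac{\dd t}t\le\frac1{u^2}\int_u^\infty te^{-\sigma^2(t^2-u^2)/4}\dd t=\frac2{\sigma^2u^2}.\qedhere
\]
\end{proof}

\subsection{The Characteristic Function}
For the rest of this section, $\omega$ is a ground state with gap $\gamma$. The input for Lemma~\ref{lem:esseen} is

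\begin{prop}\label{prop:ode}
There are $C_1>0$ and continuous functions $\eta,\nu$ such that $\sigma^2\le C_1n$ and, for $t\in[0,1]$,
\[
 \phi'(t)=-(\sigma^2t+\eta(t))\phi(t)+\nu(t),\qquad |\eta(t)|\le C_1nt^2,\qquad|\nu(t)|\le C_1\sqrt n\,t^2 .
\]
\end{prop}

To prove it, we express covariances as commutators. Fix a smooth real function $\chi$ with $\chi=0$ on $(-\infty,\gamma/2]$ and $\chi=1$ on $[\gamma,\infty)$. The function $\chi(E)/E$ and all its derivatives are square-integrable. By Plancherel's theorem and the Cauchy--Schwarz inequality, we can thus write $\chi(E)/E=\int f(s)e^{isE}\dd s$, where all moments of $|f|$ are finite. We define
\[
 \cI X\coloneqq\int_\IR f(s)\,\tau_s([H,X])\dd s .
\]
By Lemma~\ref{lem:loc}, $X=O_x(\eps)$ implies $\cI X=O_x(\eps)$.

\begin{lem}\label{lem:cov}
Let $X$ be a finite sum of operators $X_x=O_x(1)$ and let $Y\in\cA$. Then
\begin{equation}\label{eq:cov}
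 \omega(YX)-\omega(Y)\omega(X)=\omega([Y,\cI X]).
\end{equation}
In particular, with $\cT_t\coloneqq(1-\alpha_t)\circ\cI$,
\begin{equation}\label{eq:rec}
 \omega_t(X)=\omega(X)\phi(t)+\omega_t(\cT_tX).
\end{equation}
\end{lem}
\begin{proof}
Differentiating $e^{isH_\omega}X\Omega=\tau_s(X)\Omega$ gives $[H,X]\Omega=H_\omega X\Omega$. Hence the gap implies
\[
 (\cI X)\Omega=\chi(H_\omega)X\Omega=(X-\omega(X))\Omega .
\]
For $E\ge0$ we have $\int\overline{f(s)}e^{isE}\dd s=0$, since $\chi$ vanishes on $(-\infty,\gamma/2]$. Therefore
\[
 (\cI X)^*\Omega=\int_\IR\overline{f(s)}e^{isH_\omega}[H,X]^*\Omega\dd s=0 .
\]
The first identity shows that the left hand side of \eqref{eq:cov} is $\omega(Y\,\cI X)$, and the second that $\omega((\cI X)Y)=0$. Taking $Y=e^{itA}$ and using \eqref{eq:key} yields \eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ode}]
We have $[H,A]=\sum_{x\in\Lambda}[H,a_x]=\sum_{x\in\Gamma}[h_x,A]$, and in both sums the term with index $x$ is $O_x(1)$. Thus there is a set $\Lambda'$ of $n$ sites such that
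\[
 \cI A=\sum_{x\in\Lambda'}Z_x,\qquad Z_x=O_x(1).
\]
By \eqref{eq:cov}, $\sigma^2=\sum_{x\in\Lambda'}\omega([A,Z_x])\le Cn$. Since $\alpha_t=\tau^A_{-t}$, the expansion \eqref{eq:taylor} gives $(1-\alpha_t)Z_x=it[A,Z_x]+O_x(t^2)$, so that
\begin{equation}\label{eq:first}
 |\omega(\cT_tA)-it\sigma^2|\le Cnt^2 .
\end{equation}
Using \eqref{eq:taylor} once more, we find
\[
 X\coloneqq\cT_t^2A=\sum_{x\in\Lambda'}X_x,\qquad X_x=O_x(t^2).
\]
In particular $|\omega(X)|\le Cnt^2$. Further, \eqref{eq:cov} and \eqref{eq:comm} show
\begin{equation}\label{eq:second}
 \|(X-\omega(X))\Omega\|^2=\omega([X^*,\cI X])\le\sum_{x,y\in\Lambda'}\|[X_x^*,\cI X_y]\|\le Cnt^4 .
\end{equation}
We now apply \eqref{eq:rec} twice to $\phi'(t)=i\omega_t(A)$. As $\omega(A)=0$, the result is
\[
 \phi'(t)=i\big(\omega(\cT_tA)+\omega(X)\big)\phi(t)+i\omega_t\big(X-\omega(X)\big).
\]
Let $\nu(t)$ be the last term and set $\eta(t)\coloneqq-i\omega(\cT_tA+X)-\sigma^2t$. Both functions are continuous by Lemma~\ref{lem:loc}. The claimed bounds follow from \eqref{eq:first}, \eqref{eq:second} and the Cauchy--Schwarz inequality.
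\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Set $T_1=T=\sigma^2/(2C_1n)\le1/2$. Then $|\eta(t)|\le\sigma^2t/2$ on $[0,T]$, and Lemma~\ref{lem:esseen} gives
\[
 \|F_A^\omega-\Phi\|_\infty\le C\left(\frac1{\sigma T}+\frac{\sqrt n\,T}{\sigma^2}+\frac n{\sigma^2}\int_0^\infty\psi(t)\dd t\right)\le C\left(\frac n{\sigma^3}+\frac1{\sqrt n}\right).
\]
Finally, $\sigma^2\le C_1n$ implies $n^{-1/2}\le Cn/\sigma^3$.
\end{proof}

\section{Berry--Esseen Bounds for Thermal States}\label{sec:kms}

In this section, $\omega$ is a KMS state and $A$ satisfies \eqref{eq:nondeg}. There is no gap to provide Lemma~\ref{lem:cov}, and we treat two frequency regions. For $t\gg N^{-1/2}$, we use annihilators to show that $\omega_t$ is small. This part does not need \eqref{eq:cluster}. For $t$ close to $N^{-1/2}$, we use an expansion of Tikhomirov type, in which each term is bounded both by the decay of correlations and by the first part.

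\subsection{Local Annihilators}
For finite $S\subseteq\Gamma$, let $\cP_S$ be the set of the $q^{2|S|}$ tensor products of generalized Pauli (clock and shift) matrices on $S$. These unitaries include $1$ and form an orthonormal basis of $\cA_S$ with respect to $\tr$. The normalized partial trace over $S$ is
\begin{equation}\label{eq:twirl}
 \IE_S(X)=\frac1{|\cP_S|}\sum_{P\in\cP_S}P^*XP .
\end{equation}
It is a contraction which maps each $\cA_{S'}$ into itself, so it does not increase the norms $\|\cdot\|_{x,m}$. We write $|X|^2\coloneqq X^*X$ and will use the operator inequality
\begin{equation}\label{eq:half}
 |X+Y|^2\ge\tfrac12|X|^2-\|Y\|^2 .
\end{equation}
The first step turns \eqref{eq:nondeg} into an inequality between operators.

\begin{lem}\label{lem:nondeg}
There is a finite family of sites $x_\iota\in\Lambda$ and operators $P_\iota=O_{x_\iota}(1)$, $\iota\in I$, in which each site occurs at most $C$ times, such that
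\[
 \sum_{\iota\in I}|[A,P_\iota]|^2\ge c_0N/8 .
\]
\end{lem}
\begin{proof}
For $R\ge1$, set $A'\coloneqq\sum_{y\in\Lambda}a_y^{(R)}$. Fix $x\in\Lambda$, put $B\coloneqq B_{3R}(x)$ and expand $A'=\sum_{Q\in\cP_B}QA_Q$ with $A_Q\coloneqq\IE_B(Q^*A')$. By \eqref{eq:twirl},
\[
 \frac1{|\cP_B|}\sum_{P\in\cP_B}|[A',P]|^2=\IE_B(A'^2)-\IE_B(A')^2+\big(A'-\IE_B(A')\big)^2\ge\sum_{Q\in\cP_B\setminus\{1\}}|A_Q|^2 .
\]
Let $Q\ne1$ be supported in $B_R(x)$. A term $a_y^{(R)}$ contributes to $A_Q$ only if $B_R(y)$ meets $B_R(x)$, and it is then supported in $B$. Hence $A_Q$ is the scalar $\tr(Q^*A')$. Every $Q\ne1$ occurring in the Pauli expansion of $A'$ is supported in $B_R(x)$ for some $x\in\Lambda$. Thus Parseval's identity gives
\begin{equation}\label{eq:parseval}
 \sum_{x\in\Lambda}\frac1{|\cP_{B_{3R}(x)}|}\sum_{P\in\cP_{B_{3R}(x)}}|[A',P]|^2\ge\sigma_0(A')^2 .
\end{equation}

It remains to remove the truncation. With constants independent of $R$, we have $\|a_y-a_y^{(R)}\|_{y,d+1}\le CR^{-d-2}$ and $\|P\|_{x,d+1}\le CR^{d+1}$ for $P\in\cP_{B_{3R}(x)}$. Lemma~\ref{lem:loc}\,(ii) yields
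\[
 \sigma_0(A-A')^2\le CNR^{-2},\qquad\|[A-A',P]\|\le CR^{-1}.
\]
As $\sigma_0$ is a seminorm, $\sigma_0(A')^2\ge c_0N/2$ for large $R$. By \eqref{eq:half}, the left hand side of \eqref{eq:parseval} with $A$ in place of $A'$ is then at least $c_0N/4-CNR^{-2}$. We fix $R$, independently of $N$, so that this exceeds $c_0N/8$. The family of all pairs $(x,P)$ in \eqref{eq:parseval} has the required properties.
\end{proof}

We need the following consequence of modular theory \cite[\S\,5.3.1]{BR97}. If $\mathcal J$ is the modular conjugation of $\Omega$, then $\pi'(X)\coloneqq\mathcal JX^*\mathcal J$ defines a $*$-antihomomorphism of $\cA$ into the commutant of $\pi(\cA)$, and
\begin{equation}\label{eq:modular}
 X\Omega=\pi'\big(\tau_{-i\beta/2}(X)\big)\Omega
\end{equation}
for every $X$ which is entire analytic for $\tau$. For finite $\Gamma$ and Gibbs density matrix $\rho$, one can take $\Omega=\rho^{1/2}$ in the Hilbert--Schmidt operators. Then $\pi'$ is right multiplication and \eqref{eq:modular} reads $X\rho^{1/2}=\rho^{1/2}(\rho^{-1/2}X\rho^{1/2})$.

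We extend the notation $O_x(\eps)$ to operators on $\cH$ by replacing $\cA_S$ with the algebra generated by $\pi(\cA_S)$ and $\pi'(\cA_S)$. These algebras increase with $S$ and commute for disjoint sets. Hence Lemma~\ref{lem:loc}\,(i) and \eqref{eq:comm} remain valid, with the same proofs.

\begin{lem}\label{lem:ann}
There are $t_0\in(0,1]$ and $c>0$ with the following property. For every $t\in(0,t_0]$, there exist operators $b_\iota,g_\iota=O_{x_\iota}(1)$ on $\cH$, with constants independent of $t$, such that
\[
 b_\iota\Omega=0,\qquad(b_\iota+tg_\iota)e^{-itA}\Omega=0,\qquad\sum_{\iota\in I}g_\iota^*g_\iota\ge cN .
\]
\end{lem}
\begin{proof}
Let $f_\delta$ be the centered Gaussian density with variance $\delta^2\le1$ and set
\[
 X_\iota\coloneqq\int_\IR f_\delta(s)\tau_s(P_\iota)\dd s,\qquad Y_\iota\coloneqq\tau_{-i\beta/2}(X_\iota)=\int_\IR f_\delta(s+i\beta/2)\tau_s(P_\iota)\dd s .
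\]
We define $b_\iota\coloneqq X_\iota-\pi'(Y_\iota)$ and $g_\iota\coloneqq(\alpha_t(X_\iota)-X_\iota)/t$. Then $b_\iota\Omega=0$ by \eqref{eq:modular}. Since $\pi'(Y_\iota)$ commutes with $A$, we have $b_\iota+tg_\iota=e^{-itA}b_\iota e^{itA}$, which gives the second identity.

By Lemma~\ref{lem:loc}, $X_\iota-P_\iota=O_{x_\iota}(\delta)$ with constants independent of $\delta$. Hence \eqref{eq:taylor} implies $\|g_\iota+i[A,P_\iota]\|\le C(\delta+t)$. From \eqref{eq:half} and Lemma~\ref{lem:nondeg}, we get
\[
 \sum_{\iota\in I} g_\iota^*g_\iota\ge c_0N/16-CN(\delta+t)^2 .
\]
We fix $\delta=t_0$ so small that this is at least $c_0N/32$ for $t\le t_0$. As $|f_\delta(s+i\beta/2)|=e^{\beta^2/(8\delta^2)}f_\delta(s)$, we then also have $Y_\iota=O_{x_\iota}(1)$.
\end{proof}

\subsection[Large Frequency Region]{Large Frequency Region $t\gg N^{-1/2}$}
Fix $t\in(0,t_0]$ and write $\tilde b_\iota\coloneqq b_\iota+tg_\iota$. On $\cB(\cH)$, we introduce the derivations $\partial_\iota Z\coloneqq[Z,\tilde b_\iota^*]$ and set
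\[
 |Z|_0\coloneqq\|Z\|,\qquad |Z|_j\coloneqq\sum_{\iota_1,\dots,\iota_j\in I}\|\partial_{\iota_1}\cdots\partial_{\iota_j}Z\|,\qquad\tn Z_k\coloneqq\sum_{j=0}^k\frac{t^j}{j!}|Z|_j .
\]
The Leibniz rule gives $|ZZ'|_j\le\sum_{l=0}^j\binom jl|Z|_l|Z'|_{j-l}$. Thus $\tn\cdot_k$ is a submultiplicative norm with $\tn1_k=1$. It is equivalent to the operator norm because $I$ is finite. Directly from the definition,
\begin{equation}\label{eq:deriv}
 \sum_{\iota\in I}\tn{\partial_\iota Z}_k\le\frac{k+1}t\tn Z_{k+1}.
\end{equation}
Further, applying \eqref{eq:comm} $j$ times and summing over $\iota_1,\dots,\iota_j$ shows that
\begin{equation}\label{eq:locnorm}
 Z=O_x(\eps)\quad\text{implies}\quad |Z|_j\le C_j\eps\quad\text{and}\quad\tn Z_k\le C_k\eps .
\end{equation}

\begin{prop}\label{prop:ibp}
For all $k\in\IN$, $t\in(0,t_0]$ and $Z\in\cB(\cH)$, provided that $m_0$ is large enough in terms of $k$ and $d$,
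\[
 |\omega_t(Z)|\le C_k(Nt^2)^{-k}\tn Z_k .
\]
\end{prop}
\begin{proof}
Consider the operator
\[
 M\coloneqq\sum_{\iota\in I}\big(\tilde b_\iota^*g_\iota-g_\iota^*b_\iota\big)=\sum_{\iota\in I}\big(b_\iota^*g_\iota-g_\iota^*b_\iota\big)+t\sum_{\iota\in I}g_\iota^*g_\iota .
\]
The first sum on the right is anti-selfadjoint, so $\frac12(M+M^*)\ge cNt$ by Lemma~\ref{lem:ann}. Hence $M$ is invertible and $\|M^{-1}\|\le C/(Nt)$. By \eqref{eq:locnorm}, $|M|_j\le C_jN$. The Leibniz rule applied to $MM^{-1}=1$ gives, for $j\ge1$,
\[
 |M^{-1}|_j\le\|M^{-1}\|\sum_{l=1}^j\binom jl|M|_l|M^{-1}|_{j-l}\le\frac{C_j}t\sum_{l=0}^{j-1}|M^{-1}|_l .
\]
By induction, $|M^{-1}|_j\le C_jN^{-1}t^{-1-j}$ and therefore
\begin{equation}\label{eq:inverse}
 \tn{M^{-1}}_k\le\frac{C_k}{Nt}.
\end{equation}

We now integrate by parts. Lemma~\ref{lem:ann} says that $\omega_t(Yb_\iota)=0=\omega_t(\tilde b_\iota^*Y)$ for all $Y\in\cB(\cH)$. Consequently,
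\[
 \omega_t(Z)=\omega_t(ZM^{-1}M)=\sum_{\iota\in I}\omega_t\big(ZM^{-1}\tilde b_\iota^*g_\iota\big)=\omega_t(\cL Z),\qquad\cL Z\coloneqq\sum_{\iota\in I}\partial_\iota(ZM^{-1})\,g_\iota .
\]
Combining \eqref{eq:deriv}, \eqref{eq:locnorm} and \eqref{eq:inverse}, we have $\tn{\cL Z}_j\le C_j(Nt^2)^{-1}\tn Z_{j+1}$ for every $j$. The claim follows from $|\omega_t(Z)|=|\omega_t(\cL^kZ)|\le\tn{\cL^kZ}_0$.
\end{proof}

\begin{cor}\label{cor:decay}
We have $|\phi(t)|\le C_k(Nt^2)^{-k}$ for $t\in(0,t_0]$. Moreover, $\sigma^2\ge cN$ if $N\ge C$.
\end{cor}
\begin{proof}
Take $Z=1$. For $k=1$, we obtain $1-\sigma^2t^2/2\le|\phi(t)|\le C'/(Nt^2)$. For large $N$, we may choose $t^2=2C'/N$, which yields $\sigma^2\ge N/(2C')$.
\end{proof}

\subsection[Small Frequency Region]{Small Frequency Region $t\approx N^{-1/2}$}
From here on we assume \eqref{eq:cluster} and set $\theta\coloneqq p/d-2>0$. We first pass from strictly local to almost local operators.

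\begin{lem}\label{lem:cluster}
Let $X=O_x(1)$ and $X'=O_y(1)$ belong to $\cA$, and let $Y\in\cA_S$ with $\dist(\{x,y\},S)\ge r$. Then
\[
 |\omega(YX'X)-\omega(Y)\omega(X'X)|\le C\|Y\|(1+r)^{-p}.
\]
\end{lem}
\begin{proof}
By continuity, we may assume $S$ to be finite. Telescoping the products $X'^{(u)}X^{(u)}$, $u\in\IN_0$, we write $X'X=\sum_{u}Z_u$ with $Z_u\in\cA_{B_u(x)\cup B_u(y)}$ and $\|Z_u\|\le C_m(1+u)^{-m}$. By \eqref{eq:cluster}, the contribution of $Z_u$ is at most
\[
 C_m\|Y\|(1+u)^{d-m}(1+\max\{r-u,0\})^{-p}\le C_m\|Y\|(1+u)^{d+p-m}(1+r)^{-p}.
\]
This is summable in $u$ for $m>d+p+1$.
\end{proof}

\begin{prop}\label{prop:small}
We have $\sigma^2\le CN$ and, for $t\in(0,t_0]$,
\[
 |\phi'(t)+\sigma^2t\phi(t)|\le CNt^2\left(\frac1{1+Nt^2}+t^\theta\right).
\]
\end{prop}
\begin{proof}
Fix $x\in\Lambda$ and enumerate $\Gamma=\{y_1,y_2,\dots\}$ such that $r_j\coloneqq\dist(x,y_j)$ is non-decreasing. Then $j\le c_\Gamma(1+r_j)^d$, so $(1+r_j)^{-p}\le Cj^{-2-\theta}$. We remove the sites one at a time, setting
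\[
 A_0\coloneqq A,\qquad A_j\coloneqq\IE_{\{y_1,\dots,y_j\}}(A),\qquad e_j\coloneqq A_{j-1}-A_j .
\]
Each $A_j$ is a local sum, and $A_j\to\tr(A)$ in norm as the enumeration exhausts $\Gamma$. By \eqref{eq:twirl}, $A-\IE_{\{y\}}(A)$ is an average of the operators $P^*[P,A]=O_y(1)$, $P\in\cP_{\{y\}}$. Hence $e_j=O_{y_j}(1)$. We further define
\[
 V_j\coloneqq e^{itA_j},\qquad W_j\coloneqq V_j^*V_{j-1},\qquad D_j\coloneqq V_{j-1}-V_j=V_j(W_j-1),\qquad \rho_j\coloneqq W_j-1-ite_j .
\]
These four operators and $e_j$ are supported in $\{y_j,y_{j+1},\dots\}$, which has distance $r_j$ from $x$.

The function $W(u)=e^{-iuA_j}e^{iuA_{j-1}}$ solves $W'(u)=i\tau_{-u}^{A_j}(e_j)W(u)$ with $W(0)=1$. We expand $W_j=W(t)$ and its adjoint in their Dyson series. Submultiplicativity, \eqref{eq:taylor} and \eqref{eq:locnorm} give
\begin{equation}\label{eq:dyson}
 \tn{W_j^*}_k\le e^{C_kt},\qquad\tn{W_j-1}_k\le C_kt,\qquad\tn{\rho_j}_k\le C_kt^2 .
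\end{equation}

Next, we derive the expansion. Put $\kappa_j\coloneqq\omega(e_ja_x)$. Since $\omega(a_x)=0$, Lemma~\ref{lem:cluster} gives $|\kappa_j|\le C(1+r_j)^{-p}$, and $\sum_j\kappa_j=\omega(Aa_x)$. Summing over $x$ proves $\sigma^2\le CN$. As $V_j$ tends to a scalar, telescoping yields
\begin{align*}
 \omega_t(a_x)&=\sum_j\omega(D_ja_x)=\sum_j\big(it\,\omega(V_je_ja_x)+\omega(V_j\rho_ja_x)\big),\\
 \omega(V_je_ja_x)&=\kappa_j\omega(V_j)+\sum_{l>j}\omega\big(D_l(e_ja_x-\kappa_j)\big),\qquad \omega(V_j)=\phi(t)-\sum_{l\le j}\omega(D_l).
\end{align*}
Together,
\begin{equation}\label{eq:expansion}
 \omega_t(a_x)-it\,\omega(Aa_x)\phi(t)=\sum_j\omega(V_j\rho_ja_x)+it\sum_{j<l}\omega\big(D_l(e_ja_x-\kappa_j)\big)-it\sum_{l\le j}\kappa_j\omega(D_l).
\end{equation}
We call the largest summation index of a term on the right its \emph{order}. There are at most $2m$ terms of order $m$. Including the factors $t$, we bound them in two ways.

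First, every term of order $m$ has modulus at most
\begin{equation}\label{eq:bound1}
 Ct^2(1+r_m)^{-p}\le Ct^2m^{-2-\theta}.
\end{equation}
For the first sum, this follows from Lemma~\ref{lem:cluster} with $Y=V_j\rho_j$, $X=a_x$ and $X'=1$. For the third, it follows from $\|D_l\|\le Ct$ and the bound on $\kappa_j$. In the second sum, if $r_j\le r_l/2$, we use the lemma with $Y=D_l$, $X'=e_j$ and $r=r_l/2$. If $r_j>r_l/2$, we use it with $Y=D_le_j$, $X'=1$ and $r=r_j$, and bound $\kappa_j\omega(D_l)$ separately. In particular, all sums in \eqref{eq:expansion} converge absolutely.

Second, let $m\le1/t$. For $l\le m$, we have $V_l=e^{itA}W_1^*\cdots W_l^*$, and $\tn{W_1^*\cdots W_l^*}_k\le e^{C_k}$ by \eqref{eq:dyson}. In view of \eqref{eq:locnorm} and \eqref{eq:dyson}, every term of order $m$ is thus of the form $\omega_t(Z)$ with $\tn Z_k\le C_kt^2$. By Proposition~\ref{prop:ibp}, its modulus is at most
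\begin{equation}\label{eq:bound2}
 C_kt^2\lambda^{-k},\qquad\lambda\coloneqq Nt^2 .
\end{equation}

If $\lambda\le1$, then \eqref{eq:bound1} bounds \eqref{eq:expansion} by $Ct^2$. If $\lambda>1$, we set $m_*\coloneqq\min\{\lambda^{1/\theta},1/t\}\ge1$ and fix $k\ge1+2/\theta$. Using \eqref{eq:bound2} for $m\le m_*$ and \eqref{eq:bound1} otherwise, we obtain the bound
\[
 Ct^2\big(m_*^2\lambda^{-k}+m_*^{-\theta}\big)\le Ct^2\big(\lambda^{-1}+t^\theta\big).
\]
Multiplying \eqref{eq:expansion} by $i$ and summing over $x\in\Lambda$ turns its left hand side into $\phi'(t)+\sigma^2t\phi(t)$, which proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kms}}
Since $\|F_A^\omega-\Phi\|_\infty\le1$, we may assume that $N$ is large. Then $\sigma^2\ge cN$ by Corollary~\ref{cor:decay}, and $T_1\coloneqq N^{-1/(2+2\theta)}\le t_0$. We apply Lemma~\ref{lem:esseen} with $T=t_0$, $\eta=0$ and $\nu(t)=\phi'(t)+\sigma^2t\phi(t)$. Its first term is at most $CN^{-1/2}$. By Proposition~\ref{prop:small}, the second is at most
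\[
 C\int_0^{T_1}\left(\frac1{1+Nt^2}+t^\theta\right)\dd t\le C\big(N^{-\frac12}+T_1^{1+\theta}\big)\le CN^{-\frac12}.
\]
By Corollary~\ref{cor:decay} and $\psi(t)\le C_k(Nt^2)^{-k}$, the third is at most
\[
 C_k\int_{T_1}^\infty(Nt^2)^{-k}\,\frac{\dd t}t\le C_kN^{-k\theta/(1+\theta)} .
\]
Any fixed $k\ge(1+\theta)/(2\theta)$ gives the bound $CN^{-1/2}$. The values of $k$ used here and above depend only on $d$ and $p$, and hence so does $m_0$. \qed

\begin{rem}[Proof of Remark~\ref{rem:var}]\label{rem:varproof}
Let $a_x\in\cA_{B_R(x)}$ for all $x$. Every $P\ne1$ in the Pauli expansion of $A$ is supported in some ball $B_R(x_P)$, and each site occurs as $x_P$ a bounded number of times. By \eqref{eq:cluster}, the covariance of $P^*$ and $Q$ is at most $C_R(1+\dist(x_P,x_Q))^{-p}$ in modulus. Since $p>d$, Schur's test gives $\sigma^2\le C_R\sum_{P\ne1}|\tr(P^*A)|^2=C_R\,\sigma_0(A)^2$. \qed
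\end{rem}

\appendix
\section{Locality Estimates}\label{app:loc}

Estimates like those of Lemma~\ref{lem:loc} are standard, compare \cite{BMNS12,KS22}. We include a proof to show that power-law decay suffices. The truncation of the interaction follows an idea used in \cite{MKN17}. The only external input is the Lieb--Robinson bound in the following form.

\begin{lem}[{\cite[Thm.~1]{Has10}, see also \cite{HK06}}]\label{lem:LR}
Let $K=\sum_ZK_Z$ be a finite sum of selfadjoint $K_Z\in\cA_Z$ such that $\sum_{Z\ni z}\|K_Z\||Z|e^{\mu\operatorname{diam}Z}\le v$ for all $z\in\Gamma$, where $\mu>0$. If $S,S'$ are finite and disjoint, $X\in\cA_S$ and $Y\in\cA_{S'}$, then
\[
 \|[\tau_s^K(X),Y]\|\le2|S|\|X\|\|Y\|\,e^{2v|s|-\mu\dist(S,S')}.
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:loc}]
(i) Let $X^{(r)}$ be a best approximation of $X$ in $\cA_{B_r(x)}$ and set $\eps_X(r)\coloneqq\|X-X^{(r)}\|$. Then $\|X^{(r)}\|\le2\|X\|$, and we may take the real part if $X=X^*$. The distance of $X-X^{(r)}$ from $\cA_{B_u(x)}$ is at most $\eps_X(\max\{r,u\})$. Hence $\|X-X^{(r)}\|_{x,m}\le2(1+r)^{-j}\|X\|_{x,m+j}$. Adjoints and products are approximated by $(X^{(r)})^*$ and $X^{(r)}Y^{(r)}$.

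(ii) Let $D\coloneqq\dist(x,y)$ and normalize the two norms on the right of \eqref{eq:comm} to one. Approximations of $Y$ are taken around $y$. If $D>0$, then $X^{(D/3)}$ and $Y^{(D/3)}$ have disjoint supports, so they commute and are uncorrelated in $\tr$. This gives the claim for the trace and $\|[X,Y]\|\le C_m(1+D)^{-m-d-1}$. Both are trivial for $D=0$. The last bound takes care of the radii $r\le2D$ in $\|[X,Y]\|_{x,m}$. For $r>2D$, the operator $[X^{(r)},Y^{(r/2)}]$ lies in $\cA_{B_r(x)}$ and approximates $[X,Y]$ up to
\[
 C_m(1+r)^{-m-d-1}\le C_m(1+r)^{-m}(1+D)^{-d-1}.
\]
This proves \eqref{eq:comm}, and summing over $Y=k_y$ gives $[K,X]=O_x(1)$.

(iii) Let first $K$ be a finite sum, so that the integral identity is clear. For $\ell\ge1$, let $\tau^\ell$ be the dynamics generated by $K^\ell\coloneqq\sum_yk_y^{(\ell)}$. Lemma~\ref{lem:LR} applies to it with $\mu=1/\ell$ and $v=C\ell^{2d}$. As in \cite{BHV06}, we average $\tau_s^\ell(X^{(r/2)})$ over conjugations with unitaries supported outside $B_r(x)$, see \eqref{eq:twirl}, and obtain
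\[
 \eps_{\tau_s^\ell(X)}(r)\le\eps_X(r/2)+C\|X\|(1+r)^d\,e^{2v|s|-r/(2\ell)} .
\]
For $r\ge8v\ell|s|$, the exponential is at most $e^{-r/(4\ell)}$. For smaller $r$, we use the trivial bound $\|X\|$. Thus, for all $m'$,
\begin{equation}\label{eq:trunc}
 \|\tau_s^\ell(X)\|_{x,m'}\le C_{m'}\big(\ell^{2d+1}(1+|s|)\big)^{m'+d}.
\end{equation}
Duhamel's formula, (i), \eqref{eq:comm} and \eqref{eq:trunc} with $m'=d+1$ now show, for each fixed $j$, that
\[
 \|\tau_s^K(X)-\tau_s^\ell(X)\|\le|s|\sup_{|u|\le|s|}\big\|[K-K^\ell,\tau_u^\ell(X)]\big\|\le C_j\ell^{-j}(1+|s|)^{2d+2}.
\]
Given $r$ and $m$, we choose $\ell=(1+r)^{1/(4d+2)}$, $j=(4d+2)m$ and $m'=2m+d$. The last two estimates then give $\eps_{\tau_s^K(X)}(r)\le C_m(1+r)^{-m}(1+|s|)^{2m+2d+2}$, as claimed.

Finally, let $K$ be an infinite sum and let $K'$, $K''$ be its subsums over finite sets $S'\subseteq S''$. By Duhamel's formula, \eqref{eq:comm} and the bound just proved,
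\[
 \|\tau_s^{K''}(X)-\tau_s^{K'}(X)\|\le C(1+|s|)^{4d+5}\sum_{y\notin S'}(1+\dist(x,y))^{-d-1},
\]
where $y$ runs through the index set of $K$. So the limit $\tau_s^K(X)$ exists, locally uniformly in $s$, and extends to $\cA$ by density. The integral identity passes to the limit. So does the norm bound, because $\|\cdot\|_{x,m}$ is lower semicontinuous.
\end{proof}

\end{document}
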